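\documentclass[12pt,reqno]{article}

\title{Uniform Infinite Planar Triangulations\\ without Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts, amsmath, amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{{\mathcal T}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\note}{{\medskip\noindent \bf Note.\ }}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Angel and Schramm that uniform
rooted triangulations of the sphere, either loopless or simple, converge
weakly to a random triangulation of the plane. The two classes are treated
together. No enumeration formula, and no bijection with trees or walks, is
needed.
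\end{abstract}

\section{Introduction}

\subsection{Motivation}

How well must one count triangulations to know that large random ones have
a limit?

Angel and Schramm \cite{AS} proved that this limit, the uniform infinite
planar triangulation (UIPT), exists. They start from the exact number of
triangulations of every polygon with any number of internal vertices.
These formulas are obtained by solving functional equations in two
variables \cite{Tut,Bro}. From them they derive an exponential tail for the
root degree, by a different method for each of their two classes. They then
show that subsequential limits have one end, and use this to identify the
limit.

Other approaches have been found since. One may reveal a map face by face,
using explicit transition probabilities \cite{Cur}. One may also transfer
the problem through a bijection, to multi-type trees when loops are allowed
\cite{Ste}, or to Kreweras walks in the loopless case \cite{BHS}. Closest
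in spirit to this paper are the works of Budzinski and Louf \cite{BL},
Budzinski \cite{Bud} and Lions \cite{Lio}, which replace much of the
counting by soft arguments. They concern triangulations with loops, and
still use the exact planar generating function to identify the limit. We
know of no earlier proof which avoids both exact enumeration and such
bijections.

\medskip

The proof given here rests on three observations about the single sequence
$t_n$ which counts triangulations of the sphere. First, inserting a vertex
into a face and applying Cauchy--Schwarz shows that $t_{n+1}/t_n$
converges, and that the middle terms of $\sum t_kt_{n-k}$ are negligible.
Second, it follows that the power series whose coefficients have a limiting
ratio to $t_n$ form a ring. Tutte's equation puts the generating function
of every ball in this ring, and there is no need to solve it. Third,
splitting the root vertex in two bounds its mean degree by $1+t_{n+1}/t_n$,
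which gives tightness.

Thus the formulas for polygons and their asymptotics are removed, and one
injection replaces both degree estimates. No subsequences are taken, and
one endedness becomes a consequence rather than a step in the proof. What
is lost is the numerical value of the limiting probabilities and the
exponential tail of the degree. Neither is part of the theorems.

Several ingredients are borrowed. Filling the holes of a ball, and moving
the root to control degrees within a ball, are from \cite{AS}; see
\cite{Kri} for the former in terms of generating functions. Induction on
the perimeter through Tutte's equation is a familiar device, used for
instance in \cite{AMS}. Lemma~\ref{lem:ring} is standard in the theory of
subexponential sequences \cite{CNW}. Our ratio limit follows the method of
Kesten for self-avoiding walks \cite{Kes}; a related result is in
\cite{BCR}. That bounded ratios are the essential input for tightness was
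observed in \cite{BL}, where they are fed into the exploration argument of
\cite{AS}. Finally, cutting surfaces along minimal necks is an idea from
physics \cite{JM}, and Lemma~\ref{lem:necks} is a relative of the mean
field bound on the susceptibility exponent of random surfaces \cite{DFJ}.

\medskip

Section~\ref{sec:count} proves the two estimates on $t_n$.
Section~\ref{sec:basic} deduces that the probability of each ball
converges. In Section~\ref{sec:limit} we prove tightness and take the
limit.

\subsection{Definitions}

A {\em map} is a finite connected graph embedded in the sphere, up to
orientation preserving homeomorphism. All maps are {\em rooted} at a
directed edge, whose tail $o$ is the root vertex. This is equivalent to the
convention of \cite{AS}, where a triangle at the root edge is marked as
well and reflections are allowed. A rooted map has no non-trivial
automorphism. The degree of a vertex is the number of edges at it.

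A map is of {\em type II} if it has no loops, and of {\em type III} if it
also has no parallel edges. One of the two types is fixed throughout, and
all maps are of that type.

\begin{defn}
A {\em triangulation of the sphere} is a map all of whose faces are
triangles. For $p\ge2$, a {\em triangulation of a $p$-gon} is a map in
which the {\em outer} face, to the right of the root, is bounded by a
simple cycle of length $p$, and the other ({\em inner}) faces are
triangles. Its {\em size} is the number of {\em internal} vertices, those
not on this cycle.
\end{defn}

Let $\tau_n$ be the uniform measure on triangulations of the sphere with
$n$ vertices. Let $t_n$ be the number of triangulations of a $3$-gon of
size $n$. These are just the triangulations of the sphere with $n+3$
vertices, and each has $2n+1$ inner faces and $3n+3$ edges.

\begin{defn}
For $r\ge1$, the {\em ball} $B_r$ of a triangulation of the sphere consists
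of the triangles having a vertex at distance less than $r$ from $o$, with
their edges and vertices. The other faces of the map so formed are its
{\em holes}.
\end{defn}

The {\em infinite triangulations} we consider are the unions of strictly
increasing sequences of balls $A_1\subset A_2\subset\cdots$ with
$B_r(A_{r+1})=A_r$. Each $A_r$ lies in the interior of the next, so such a
union is planar, locally finite and without boundary. Let $\T$ be the space
of sphere triangulations and infinite triangulations, with the local
topology. The countably many sets $\{B_r=A\}$ form a basis for it, and any
two of them are nested or disjoint.

The letter $c$ denotes a positive constant, not always the same one.

\subsection{Main Results}

We prove Theorems 1.8 and 1.10 of \cite{AS}.

\begin{thm}\label{thm:limit}
For each of the types II and III, the measures $\tau_n$ converge weakly to
a probability measure $\tau$ supported on infinite planar triangulations of
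that type.
\end{thm}

\begin{thm}\label{thm:end}
A sample of $\tau$ a.s.\ has one end, and is a triangulation of the plane.
\end{thm}

\section{Counting}\label{sec:count}

All we need to know about the numbers $t_n$ is the following.

\begin{prop}\label{prop:count}
There are constants $\alpha,c\in(0,\infty)$ such that
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty} t_{n+1}/t_n=\alpha ,
\end{equation}
and for all integers $n,a\ge1$,
\begin{equation}\label{eq:middle}
\sum_{a\le k\le n-a} t_k\,t_{n-k}\le c\,a^{-1/2}\,t_n .
\end{equation}
\end{prop}

\note Both claims are immediate from the classical estimate
$t_n\sim c\,\alpha^n n^{-5/2}$. A reader who accepts this one special case
of the results quoted in \cite{AS} will find the entire proof in
Sections~\ref{sec:basic} and~\ref{sec:limit}. The present section makes
even this case unnecessary.

\subsection{Tubes}

Call a $3$-cycle {\em clean} if none of its edges has a parallel edge. In
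type III this always holds.

\begin{defn}
A {\em tube} is a triangulation of a $3$-gon with a marked inner face, in
which the outer face and the marked face have clean boundaries. A
{\em neck} is a clean $3$-cycle separating these two faces (possibly the
boundary of one of them). Its {\em inside} is the side containing the
marked face, and its {\em size} is the number of vertices strictly inside.
\end{defn}

Two clean $3$-cycles cannot cross. If they did, they would share exactly
two vertices, hence an edge, and the remaining two edges of one would lie
on a single side of the other. So the necks of a tube are nested. Their
sizes are distinct, since a neck of size $k$ encloses $2k+1$ faces.

Let $b_n$ be the number of tubes of size $n$, with $b_n=0$ for $n<0$. For
each tube fix a corner of its marked face. This tells us how to glue a
second tube into that face. The two cycles being identified are clean, so
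gluing creates no new pair of parallel edges, and it is inverse to cutting
along a neck. Therefore exactly $b_kb_{n-k}$ tubes of size $n$ have a neck
of size $k$. Likewise, $b_kb_jb_{n-k-j}$ have necks of both sizes $k$ and
$k+j$.

Tubes are comparable to triangulations with an arbitrary marked face:
\begin{equation}\label{eq:compare}
b_n\le(2n+1)\,t_n\le b_{n+6}.
\end{equation}
For the second inequality, remove two opposite faces from an octahedron.
Glue one copy of this annulus into the marked face and another into the
outer face, and move the root to the new boundary by a fixed rule. This is
reversible and gives a tube of size $n+6$.

\begin{lemma}\label{lem:growth}
The limit $\alpha=\lim t_n^{1/n}$ exists, and $0<\alpha<\infty$.
\end{lemma}

\begin{proof}
We have $b_1=3$ and $b_kb_{n-k}\le b_n$. By Fekete's lemma and
\eqref{eq:compare} it suffices to bound $t_n$ exponentially, which is done
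in the usual way. Walk around a spanning tree, starting at the root. Record
each step down or up the tree, and each first or second encounter with an
edge not in the tree. The encounters are matched like parentheses, so this
word in four letters determines the map. Hence $t_n\le4^{6n+6}$.
\end{proof}

\subsection{Ratios}

To {\em star} a triangular face is to add a vertex inside it, joined to its
three corners.

\begin{proof}[Proof of \eqref{eq:ratio}]
Let $D$ be the number of internal vertices of degree $3$ in a triangulation
of a $3$-gon, and let $\mu_n$ be its mean in size $n$. Starring is a
bijection from triangulations of size $n-1$ with a marked inner face to
triangulations of size $n$ with a marked internal vertex of degree $3$.
Thus $t_n\mu_n=(2n-1)t_{n-1}$. Starring involves only four vertices, so it
increases $D$ by at most $4$. Summing $D$ over both sides of the bijection
and using Cauchy--Schwarz,
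\[
t_n\mu_n^2\le\sum_{T\text{ of size }n}D(T)^2
 \le(2n-1)\,t_{n-1}(\mu_{n-1}+4)=t_n\mu_n(\mu_{n-1}+4).
\]
So $\mu_n\le\mu_{n-1}+4$, and the ratios $\rho_n=t_{n-1}/t_n=\mu_n/(2n-1)$
satisfy
\[
\rho_n\le\rho_{n-1}+4/n\qquad(n\ge2).
\]

Fix $0<\ep<1/2$ and let $k=\lfloor\ep n\rfloor$. Then
$\rho_j\le\rho_n+8\ep$ for $n<j\le n+k$, and $\rho_j\ge\rho_n-8\ep$ for
$n-k<j\le n$. Taking geometric means over these two ranges,
\[
(t_n/t_{n+k})^{1/k}-8\ep\le\rho_n\le(t_{n-k}/t_n)^{1/k}+8\ep .
\]
Since $\log t_n=n\log\alpha+o(n)$, both geometric means tend to $1/\alpha$.
As $\ep$ is arbitrary, so does $\rho_n$.
\end{proof}

\subsection{Two Large Pieces}

A typical tube has few necks, because the three pieces cut out by two necks
can be reassembled around a starred face.

\begin{lemma}\label{lem:necks}
For all $n,a\ge1$,
\[
\sum_{a\le k<2a}b_k\,b_{n-k}\le\bigl(8a\,b_n\,b_{n+1}\bigr)^{1/2}.
\]
\end{lemma}

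\begin{proof}
Take tubes $U,V,W$ of sizes $n-k-j$, $j$ and $k$, where
$0\le j<a\le k<2a$. Let $uvw$ be the marked face of $U$, read
counterclockwise from its fixed corner, and star it with a vertex $z$. Glue
$V$ into $uvz$ and $W$ into $vwz$, with their roots on $uv$ and $vw$. Keep
only the mark of $V$. The result is a tube of size $n+1$, in which $uvz$ is
a neck of size less than $a$ and $uvw$ is a neck of size greater than $a$.

These two necks are consecutive. Indeed, a neck between them contains the
edge $uv$. Its third vertex is adjacent to $u$, so it is not internal to
$W$, and must be $z$ or $w$. Thus the new tube determines both necks: they
are the largest neck of size less than $a$, and the next one. It therefore
determines $U$, $V$ and $W$, except for the mark of $W$, for which there
are $2k+1<4a$ choices. Hence
\[
\sum_{a\le k<2a}\ \sum_{0\le j<a}b_k\,b_j\,b_{n-k-j}\le4a\,b_{n+1}.
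\]

Let $X$ be the number of necks of a tube with size in $[a,2a)$. Over all
tubes of size $n$, the sum of $X$ is the sum in the statement, and the sum
of $X^2$ is at most twice the double sum above. Apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of \eqref{eq:middle}]
By \eqref{eq:ratio} and \eqref{eq:compare}, both $b_n$ and $b_{n+1}$ are
within constant factors of $(n+1)t_n$. So Lemma~\ref{lem:necks} gives
\[
\sum_{\substack{a\le k<2a\\ k\le n/2}}t_k\,t_{n-k}
 \le\frac{c}{an}\sum_{a\le k<2a}b_k\,b_{n-k}\le c\,a^{-1/2}\,t_n .
\]
Add these bounds for $a,2a,4a,\dots$, and use the symmetry between $k$ and
$n-k$.
\end{proof}

\section{Basic Properties}\label{sec:basic}

\subsection{Polygons}

Let $\RR$ be the set of real formal power series $f=\sum f_nx^n$ for which
$f_n/t_n$ has a finite limit.

\begin{lemma}\label{lem:ring}
$\RR$ is a ring containing the polynomials. If $f$ is a power series and
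$xf\in\RR$, then $f\in\RR$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:ratio}, and in the first only
products need an argument. If $f,g\in\RR$, then $|f_n|,|g_n|\le c\,t_n$. By
\eqref{eq:middle}, uniformly in $n\ge2a$,
\[
\frac{(fg)_n}{t_n}
 =\sum_{k<a}\Bigl(f_k\frac{g_{n-k}}{t_n}+g_k\frac{f_{n-k}}{t_n}\Bigr)
  +O(a^{-1/2}).
\]
For fixed $a$ the sum converges as $n\to\infty$, by \eqref{eq:ratio}. Since
$a$ is arbitrary, the left side is a Cauchy sequence.
\end{proof}

Let $Z_p(x)$ count triangulations of a $p$-gon by size. A single edge does
not count as a triangulation of a $2$-gon, so we also write $Z_2^*=1+Z_2$,
and $Z_p^*=Z_p$ for $p\ge3$.

\begin{lemma}\label{lem:polygon}
$Z_p\in\RR$ for every $p\ge2$.
\end{lemma}

\begin{proof}
Trivially $Z_3=\sum t_nx^n\in\RR$. In type III we have $Z_2=0$, and in type
II deleting the root edge shows that $Z_2=xZ_3$. For $p\ge3$ we have
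Tutte's equation
\begin{equation}\label{eq:tutte}
Z_p=\sum_{q=2}^{p-1}Z^*_q\,Z^*_{p+1-q}
     +x\bigl(Z_{p+1}-\delta Z_3Z_p\bigr),
\end{equation}
where $\delta=0$ in type II and $\delta=1$ in type III. To verify it, let
$w$ be the third vertex of the inner triangle at the root edge $uv$. If $w$
is on the boundary, removing this triangle leaves two triangulated polygons
meeting only at $w$, either of which may be a single edge. This gives the
sum. If $w$ is internal, deleting $uv$ leaves a triangulation of a
$(p+1)$-gon, of size smaller by one. In type II all of these occur. In type
III we must exclude those having an edge from $u$ to $v$, and such an edge
cuts the $(p+1)$-gon into a $3$-gon and a $p$-gon.

By \eqref{eq:tutte}, $xZ_{p+1}$ is a polynomial in $x,Z_2,\dots,Z_p$. The
claim follows by induction from Lemma~\ref{lem:ring}.
\end{proof}

\subsection{Balls}

The holes of a ball can be filled independently of one another, even in
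type III.

\begin{lemma}\label{lem:ball}
Let $A$ be a ball of radius $r$ with $m$ vertices, whose holes have lengths
$p_1,\dots,p_k$. The triangulations of the sphere with $B_r=A$ are
obtained, each exactly once, by filling the $i$'th hole with an arbitrary
triangulation of a $p_i$-gon, for every $i$. Consequently,
\begin{equation}\label{eq:ball}
\sum_{n\ge0}t_n\,\tau_{n+3}(B_r=A)\,x^n=x^{m-3}\prod_{i=1}^kZ_{p_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the union of the vertices at distance less than $r$ from $o$
with the open edges and open triangles at them. This set is connected and
its closure is $A$. So if a simple closed curve avoids $N$, one of its two
sides is disjoint from $A$. All vertices on holes are at distance $r$, and
we get three consequences.
\begin{enumerate}
\item Each hole is bounded by a simple cycle. Otherwise a closed curve
through the hole and a repeated vertex has edges of $A$ on both sides.
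\item Two holes share at most one vertex. Otherwise a closed curve through
both holes and two common vertices has edges of $A$ on both sides.
\item An edge of $A$ joining two vertices of a hole lies on the boundary of
that hole. To see this, close the edge by an arc through the hole. The side
of this curve which misses $A$ is part of the hole.
\end{enumerate}

By the first, a triangulation with $B_r=A$ induces a triangulation of a
polygon in each hole, which we root at an edge fixed in advance. These
fillings determine it. Conversely, fill the holes arbitrarily. No loop is
created. By the second and third, an edge added in a hole can be parallel
only to an edge of the same filling, so type III is preserved as well.
Finally, everything new is attached at vertices at distance $r$, so the
ball of radius $r$ is still $A$.
\end{proof}

By Lemmas~\ref{lem:ring} and~\ref{lem:polygon}, the right side of
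\eqref{eq:ball} is in $\RR$. In other words:

\begin{coro}\label{cor:ball}
For every $r$ and $A$, the limit $\lim_n\tau_n(B_r=A)$ exists.
\end{coro}

\section{Existence of the Limit}\label{sec:limit}

\subsection{Tightness}

It remains to see that these limits add up to $1$.

\begin{lemma}\label{lem:degree}
The mean degree of $o$ under $\tau_{n+3}$ is at most $1+t_{n+1}/t_n$.
\end{lemma}

\begin{proof}
Take a triangulation of the sphere with $n+3$ vertices and root edge $e$,
and choose another edge $e'$ at $o$. Double $e$ and $e'$, creating two
faces of length $2$. These faces divide the edges at $o$ into two groups.
Split $o$ into two vertices, one for each group, joined by a new edge. The
two new faces become triangles. No loop is created, and the two copies of
$e$ (or of $e'$) are no longer parallel. So we have a triangulation of the
same type with $n+4$ vertices. Root it at the new edge, with the triangle
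coming from $e$ on the left.

Contracting the root and collapsing the two faces beside it recovers the
original triangulation, $e$ and $e'$. Hence the sum of $\deg o-1$ over the
$t_n$ triangulations is at most $t_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:tight}
For every $r$ and $\ep>0$ there is a finite set $F$ of balls such that
$\tau_n(B_r\in F)\ge1-\ep$ for all $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree} and \eqref{eq:ratio}, there is a constant $K$
with $\tau_n(\deg o>L)\le K/L$ for all $n$ and $L$. Let $R_k$ be the
operation of turning the root edge $k$ steps around its tail and then
reversing it. This permutes the triangulations with $n$ vertices, and so
preserves $\tau_n$.

Choose integers $L_0,L_1,\dots$ in turn so that
$L_0\cdots L_{j-1}K/L_j\le\ep/r$. Suppose that for each $i<j$ the vertices
at distance $i$ from $o$ have degree at most $L_i$. Following a geodesic,
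we can make any vertex at distance $j$ the root vertex by one of the
$L_0\cdots L_{j-1}$ operations $R_{k_{j-1}}\cdots R_{k_0}$ with
$0\le k_i<L_i$. By a union bound, the probability that $j$ is the first
distance at which some degree exceeds $L_j$ is at most $\ep/r$. Outside
these events for $0\le j<r$, the number of triangles in $B_r$ is bounded in
terms of $L_0,\dots,L_{r-1}$.
\end{proof}

\subsection{Taking the Limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For each $r$, the limits in Corollary~\ref{cor:ball} add up to $1$, by
Lemma~\ref{lem:tight}. So the law of $B_r$ under $\tau_n$ converges in
total variation. The limiting laws are consistent, since $B_r$ is a
function of $B_{r+1}$. Kolmogorov's extension theorem gives random balls
$A_1\subset A_2\subset\cdots$ with these laws and with $B_r(A_{r+1})=A_r$.
A ball without holes is a whole triangulation of the sphere, and has
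limiting probability $0$. Hence a.s.\ the sequence is strictly increasing,
and its union is an infinite triangulation of the given type. Call its law
$\tau$.

An open set $G\subset\T$ is a countable disjoint union of sets $\{B_r=A\}$,
and on each of them $\tau_n$ converges to $\tau$. By Fatou's lemma,
\begin{equation}\label{eq:open}
\tau(G)\le\liminf_{n\to\infty}\tau_n(G).
\end{equation}
By the portmanteau theorem, this is weak convergence.
\end{proof}

\subsection{One Endedness}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Fix a ball $A$ of radius $r$ and two of its holes. Let $G_a$ be the event
that $B_r=A$ and each of these holes contains at least $a$ vertices. When
it holds this is seen in some ball, so $G_a$ is open. Write the right side
of \eqref{eq:ball} as $fg$, where $f$ is the factor of one of the two
holes. Both $f$ and $g$ are in $\RR$, so by Lemma~\ref{lem:ball} and
\eqref{eq:middle},
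\[
\tau_{n+3}(G_a)\le\frac1{t_n}\sum_{a\le k\le n-a}f_k\,g_{n-k}
 \le c\,a^{-1/2},
\]
with $c$ depending only on $A$. By \eqref{eq:open} the same bound holds for
$\tau$. Let $a\to\infty$. As there are countably many balls, a.s.\ each
$B_r$ has exactly one hole $H_r$ containing infinitely many vertices.

The graph in the closure of $H_r$ is connected. It contains all but
finitely many vertices, and none at distance less than $r$ from $o$. So
removing any finite subgraph leaves exactly one infinite component.
Moreover, the complements of the $H_r$ are finitely triangulated closed
discs, each in the interior of the next, and they exhaust the
triangulation. Their union is homeomorphic to the plane.
\end{proof}

\end{document}
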